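\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[noadjust,sort]{cite}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}

\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\zvec}{\boldsymbol{z}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Greedy graphs with given degrees:\\
a disproof of Wormald's contiguity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d$ be a fixed integer. The random $d$-process builds a graph on $n$
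vertices by repeatedly adding a random edge, chosen uniformly from those
which keep all degrees at most~$d$. Wormald conjectured in 1999 that the
final graph is contiguous to a uniformly random $d$-regular graph.
We disprove this conjecture for every $d\ge31$. With probability tending
to~1, the final graph lies in a family which contains only an
exponentially small fraction of all $d$-regular graphs, and its second
eigenvalue exceeds $2\sqrt{d-1}$ by a positive constant. Both results
extend to almost regular degree sequences, and to graphs with loops,
whether a loop adds 1 or 2 to the degree. When loops are allowed, we show
by examining the trace that contiguity fails for every $d\ge2$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\dvec=(d_1,\ldots,d_n)$ be a vector of positive integers with sum~$S$.
Denote by $\G_0(\dvec)$ the set of simple graphs on $\{1,\ldots,n\}$ with
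degree sequence~$\dvec$. For $D\in\{1,2\}$, define $\G_D(\dvec)$ in the
same way, except that each vertex may carry one loop, which adds $D$ to its
degree. Put $G_D(\dvec)=|\G_D(\dvec)|$. We assume that $S$ is even unless
$D=1$. When every $d_j$ equals $d$ we write $\G_D(n,d)$, and similarly for
other notation.

A great deal is known about the size of these sets. For $D=0$ see
\cite{BC,MW,LW,IM}; graphs with loops were counted by Greenhill and
McKay~\cite{GM}. One of the main purposes of such formulae is to describe a
typical element of $\G_D(\dvec)$. In this paper we ask whether the most
obvious way of building an element produces a typical one.

Start with $n$ isolated vertices. Call an absent edge (or, if $D\ne0$, an
absent loop) \emph{admissible} if, after it is added, each vertex $j$ still
has degree at most~$d_j$. Add a uniformly random admissible edge or loop,
and repeat until none remains. Let $P_D(\dvec)$ be the final graph. The
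case $P_0(n,d)$ is the \emph{random $d$-process}.

Throughout the paper $d$ and $\Delta$ are fixed, $d_j\le\Delta$ for
all~$j$, and $n\to\infty$. Implied constants may depend on $d$
and~$\Delta$. We say that $\dvec$ is \emph{almost $d$-regular} if $d_j=d$
for all but $o(n)$ values of~$j$. An event holds \emph{a.a.s.} if its
probability tends to~1. Two models are \emph{contiguous} if the same
events hold a.a.s.\ in both. We write $\lambda_2(G)$ for the second largest
eigenvalue of the 0-1 adjacency matrix of~$G$.

\medskip

Answering a question of Erd\H{o}s, Ruci\'nski and Wormald~\cite{RW92} proved
that $P_0(n,d)$ is a.a.s.\ $d$-regular. Wormald then proposed the following.

\begin{conj}[\cite{Wmodels}]\label{wormald}
For each fixed $d$, the graph $P_0(n,d)$ is contiguous to a uniformly random
element of $\G_0(n,d)$.
\end{conj}

The conjecture would transfer the whole theory of random regular graphs to
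the $d$-process. Some evidence supports it: $P_0(n,d)$ is a.a.s.\ connected
for $d\ge3$~\cite{RW02}, and for $d=2$ the short cycle counts~\cite{RW97}
and the probability of being Hamiltonian~\cite{TWZ} resemble those of the
uniform model. Suitably weighted versions of the process are even
asymptotically uniform~\cite{SW,BKS,KVV}.

The closest earlier work is that of Molloy, Surya and Warnke~\cite{MSW}.
They showed that the analogue of Conjecture~\ref{wormald} fails for bounded
degree sequences which are \emph{not} almost regular. Their test counts
edges between vertices of small degree, so it gives no information about
regular graphs. To our knowledge the conjecture itself has remained open.

We rely on two theorems about the uniform models. The first summarizes
what we need from~\cite{BC} and from~\cite[Theorems~1.5 and~1.6]{GM}.

\begin{thm}[\cite{BC,GM}]\label{counts}
Let $H(\dvec)=(S/e)^{S/2}/\prod_{j=1}^n d_j!$. Then $G_0(\dvec)$ and
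$G_2(\dvec)$ are $\Theta(H(\dvec))$, while
$G_1(\dvec)=\Theta(e^{\sqrt S}H(\dvec))$.
The number of loops in a uniformly random element of $\G_D(n,d)$ has mean
and variance $\sqrt{dn}+O(1)$ if $D=1$, and has mean $d-1+O(1/n)$ if $D=2$.
\end{thm}

\begin{thm}[\cite{Friedman}]\label{friedman}
If $d\ge3$ and $\lambda>2\sqrt{d-1}$, then a uniformly random
$G\in\G_0(n,d)$ a.a.s.\ satisfies $\lambda_2(G)\le\lambda$.
\end{thm}

Here is our main result.

\begin{thm}\label{main}
Let $d\ge31$ and $D\in\{0,1,2\}$, and let $\dvec$ be almost $d$-regular.
Then there are a constant $c=c(d,\Delta)>0$ and families of graphs $\F_n$
such that $P_D(\dvec)\in\F_n$ a.a.s., while
\[
   |\F_n\cap\G_D(\dvec)|\le e^{-cn}\,G_D(\dvec)
\]
for all sufficiently large $n$. In particular, Conjecture~\ref{wormald} is
false for every $d\ge31$.
\end{thm}

The two models can be told apart by computing one eigenvalue. To state
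this, let $\Gamma$ have the gamma density $u^de^{-u}/d!$ on $(0,\infty)$.
Given $\Gamma$, let $t_1,\ldots,t_d$ be independent and uniform on
$[0,\Gamma]$. For $d\ge2$ define
\begin{equation}\label{kappadef}
  \kappa_d=\sup_g\,\Corr\bigl(g(t_1),g(t_2)\bigr),
  \qquad
  \theta_d=(d-1)\kappa_d+\frac1{\kappa_d},
\end{equation}
where $g$ ranges over functions for which $g(t_1)$ has finite nonzero
variance.

\begin{thm}\label{spectral}
Suppose that
\begin{equation}\label{KS}
   (d-1)\,\kappa_d^2>1 .
\end{equation}
Then $\theta_d>2\sqrt{d-1}$. If $D\in\{0,1,2\}$, $\dvec$ is almost
$d$-regular and $\lambda<\theta_d$ is fixed, then a.a.s.
\[
   \lambda_2\bigl(P_D(\dvec)\bigr)>\lambda .
\]
Condition~\eqref{KS} holds for every $d\ge31$, and $\theta_d>2.05\sqrt d$
for all sufficiently large~$d$.
\end{thm}

The explanation is that vertices which fill up late are more likely to be
joined to each other. The times at which the edges were added therefore
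form a hidden community structure, and $\kappa_d$ measures how strongly
this structure passes through a vertex. Inequality~\eqref{KS} is a
Kesten--Stigum condition~\cite{KS}, of the kind which governs cycle counts
and outlying eigenvalues in the stochastic block model~\cite{MNS,BLM}.
Although the correlation is weak for large~$d$, we will see that it is at
least $(\frac{24}{19}-o(1))/\sqrt d$, which is enough.

In Section~\ref{s:local} we find the local limit of the process, including
the times of its edges. Theorems~\ref{spectral} and~\ref{main} are proved
in Sections~\ref{s:spectral} and~\ref{s:count}, respectively. The next
subsection states a result for all $d\ge2$, whose proof is in
Section~\ref{s:trace}. We close in Section~\ref{s:conjecture} with a
conjecture.

\subsection{Loops and triangles}\label{ss:trace}

A uniformly random element of $\G_0(n,d)$ is triangle-free with probability
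tending to $e^{-(d-1)^3/6}$~\cite{Boll}, and the number of loops in the
uniform models is described by Theorem~\ref{counts}. The process behaves
differently in each case.

\begin{thm}\label{trace}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] We have $\kappa_d>0$, and $P_0(n,d)$ is triangle-free with
probability at most
\[
  \exp\bigl(-\tfrac16(d-1)^3(1+\kappa_d^3)\bigr)+o(1).
\]
\item[(ii)] The expected number of loops in $P_1(n,d)$ is $O(\log n)$.
\item[(iii)] The number of loops in $P_2(n,d)$ tends to infinity in
probability.
\end{enumerate}
\end{thm}

So the $d$-process is not asymptotically uniform for any $d\ge2$; for $d=2$
this was shown in~\cite{RW97}. By Theorem~\ref{counts}, the process has too
few loops when $D=1$ and too many when $D=2$. In both of these cases its
total variation distance from the uniform model tends to~1, for every
$d\ge2$.

\section{The local structure of the process}\label{s:local}

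\subsection{A labelled tree}\label{ss:tree}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate~1
on $(0,\infty)$, and put
\[
   Q_j(s)=\Prob(\Gamma_j>s)=e^{-s}\sum_{i=0}^{j-1}\frac{s^i}{i!}.
\]
The vector $(t_1,\ldots,t_d)$ defined before~\eqref{kappadef} has density
\[
   f(t_1,\ldots,t_d)=\frac{1}{d!}\,e^{-\max_i t_i}.
\]
This is also the density of $\Gamma_1,\ldots,\Gamma_d$ listed in random
order. Write $s\vee t=\max\{s,t\}$. The identity
\[
  \int_{(0,\infty)^j}e^{-\max\{s,u_1,\ldots,u_j\}}\,du_1\cdots du_j
  =\int_s^\infty u^je^{-u}\,du=j!\,Q_{j+1}(s)
\]
shows that the marginal densities of $t_1$ and of $(t_1,t_2)$ are
\begin{equation}\label{marginals}
   m(s)=\frac{Q_d(s)}{d},\qquad
   m_2(s,t)=\frac{Q_{d-1}(s\vee t)}{d(d-1)}.
\end{equation}

Let $\TT$ be the infinite $d$-regular tree with root~$o$, with random edge
labels defined as follows. The labels at $o$ have density~$f$. We then work
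outwards: if the edge from $v$ towards $o$ has label~$s$, the other $d-1$
labels at $v$ are drawn independently of all earlier choices, with density
$f(s,\cdot)/m(s)$.

For a finite connected set $V$ of vertices, the labels $t_e$ of the edges
meeting $V$ have joint density
\[
   \prod_{v\in V}f\bigl((t_e)_{e\ni v}\bigr)\Big/
   \prod_{e\subseteq V}m(t_e).
\]
This is immediate if $o\in V$, and follows in general by integrating out
leaves. Hence the law of $\TT$ is invariant under all automorphisms of the
tree. Moreover, the labels along any path form a stationary Markov chain
with transition operator
\[
   Kg(s)=\int_0^\infty\frac{m_2(s,t)}{m(s)}\,g(t)\,dt ,
\]
which we regard as acting on $L^2(m(s)\,ds)$.

\begin{lemma}\label{operator}
The operator $K$ is self-adjoint, positive semidefinite and
Hilbert--Schmidt. It fixes the constant functions, and $\kappa_d$ is its
largest eigenvalue on their orthogonal complement.
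\end{lemma}

\begin{proof}
We have $\langle g,Kh\rangle=\E\bigl(g(t_1)h(t_2)\bigr)$, which is symmetric
in $g$ and~$h$. Conditioning on $\Gamma$ gives
$\langle g,Kg\rangle=\E\bigl(\E(g(t_1)\mid\Gamma)^2\bigr)\ge0$.
By~\eqref{marginals}, the square of the Hilbert--Schmidt norm is
\[
  \frac{2}{(d-1)^2}\int_0^\infty\frac{Q_{d-1}(t)^2}{Q_d(t)}
     \int_0^t\frac{ds}{Q_d(s)}\,dt .
\]
As $t\to\infty$ the inner integral is $O(1/Q_d(t))$, and
\begin{equation}\label{Qratio}
   \frac{Q_{d-1}(t)}{Q_d(t)}\sim\frac{d-1}{t},
\end{equation}
so the norm is finite. Clearly $K1=1$, and~\eqref{kappadef} is the
variational formula for the next eigenvalue.
\end{proof}

\subsection{Convergence to the labelled tree}\label{ss:limit}

Give each possible edge $e$ (and each possible loop, if $D\ne0$) an
independent \emph{clock} $\tau_e$, uniform on $[0,n]$. Examine them in
increasing order of their clocks, accepting each one which is admissible at
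that time. An inadmissible edge never becomes admissible again, so this
generates $P=P_D(\dvec)$. Let $P^T$ be the graph accepted by time~$T$.

We first apply the same rule to the Poisson weighted infinite tree $\WW$
of~\cite{AS}. In this rooted tree, the edges from each vertex to its
children have clocks which form an independent Poisson process of rate~1.
An edge is accepted if each of its ends meets fewer than $d$ accepted edges
with smaller clocks. The use of decreasing paths to localize a greedy
algorithm, as below, is standard; see~\cite{KMMS}.

The fate of an edge $e$ depends only on the paths which start with $e$ and
have decreasing clocks. Consider just the edges with clocks at most~$T$.
If $e$ lies within distance $r$ of the root and such a path reaches
distance $R>r$, then there is a path of length $R$ from the root whose last
$R-r$ clocks are decreasing. The expected number of these paths is
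\begin{equation}\label{paths}
   \frac{T^R}{(R-r)!},
\end{equation}
which tends to 0 as $R\to\infty$. So almost surely the fate of each edge
depends on finitely many others, and the rule is well defined.

For a vertex $v$ of $\WW$, let $\sigma_v$ be the time at which $v$ receives
its $d$th edge when the rule is applied only to the subtree below~$v$, with
$\sigma_v=\infty$ if this never happens. Define
\[
   F(t)=\Prob(\sigma_v>t),\qquad \Lambda(t)=\int_0^tF(u)\,du .
\]
In both $\WW$ and $P$, we give each edge $e$ the \emph{label}
$\Lambda(\tau_e)$.

\begin{lemma}\label{pwit}
The function $\Lambda$ is an increasing bijection of $[0,\infty)$, and
$F=\Lambda'=Q_d(\Lambda)$. The labelled component of the root in the
accepted subgraph of\/ $\WW$ is distributed as~$\TT$.
\end{lemma}

\begin{proof}
Call a child $w$ of $v$ \emph{willing} if $\sigma_w>\tau_{vw}$. Until time
$\tau_{vw}$, the subtree below $w$ is unaffected by the rest of~$\WW$.
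Hence $vw$ is accepted if and only if $w$ is willing and $v$ has fewer than
$d$ edges at that time.

By the marking theorem, the clocks of the edges from $v$ to its willing
children form a Poisson process of intensity~$F$. Given these clocks, the
subtrees below the willing children are independent, and the one with
clock $t$ is a copy of $\WW$ conditioned on its root having $\sigma>t$.
Since $\sigma_v$ is the $d$th of these clocks, $F=Q_d(\Lambda)$. As $Q_d$
is positive and decreasing, $\Lambda$ is strictly increasing and unbounded.
The corresponding labels are therefore distributed as
$\Gamma_1,\Gamma_2,\ldots$. The root accepts the first $d$ of them, and in
random order these have density~$f$.

Now let $v$ be joined to its parent by an accepted edge with label~$s$.
The conditioning on the subtree below $v$ says exactly that the labels of
the edges to its willing children satisfy $\Gamma_d>s$. Besides the edge to
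its parent, $v$ accepts those with labels $\Gamma_1,\ldots,\Gamma_{d-1}$.
In random order, their conditional density is
\[
  \frac{e^{-\max\{s,t_1,\ldots,t_{d-1}\}}}{(d-1)!\,Q_d(s)}
  =\frac{f(s,t_1,\ldots,t_{d-1})}{m(s)} .
\]
The conditioning involves only these Poisson points, so the subtrees below
the willing children of $v$ retain the description given above. The lemma
follows by induction on the depth.
\end{proof}

By a \emph{local function} we mean a bounded measurable function
$\phi(G,v)$ of an edge-labelled graph $G$ of maximum degree at most $\Delta$
and a vertex $v$, which depends only on the isomorphism type of the
labelled ball of some fixed radius about~$v$.

\begin{lemma}\label{local}
Let $\dvec$ be almost $d$-regular. For every local function $\phi$,
\[
   \frac1n\sum_{v=1}^n\phi(P,v)\to\E\phi(\TT,o)
   \qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $r\ge1$ be a radius for $\phi$, and fix $T>0$ and $R>r$. Let $W$ be the
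graph of all edges and loops with clocks at most~$T$. Its edges are present
independently with probability $T/n$, and their clocks are uniform on
$[0,T]$. Choose two vertices independently and uniformly. By the usual
breadth-first coupling, their balls of radius $R$ in $W$, with clocks,
converge in total variation to two independent copies of the corresponding
ball in the part of $\WW$ with clocks at most~$T$. A.a.s.\ these balls
contain no loop and no vertex $j$ with $d_j\ne d$.

Unless there is a path of the kind counted by~\eqref{paths}, the ball of
radius $R$ in $W$ determines the ball of radius $r$ in $P^T$, by the same
rule as in~$\WW$. Let $n\to\infty$ and then $R\to\infty$. Using
Lemma~\ref{pwit}, we see that the first two moments of
$\frac1n\sum_v\phi(P^T,v)$ converge to $\E\phi(\TT^T,o)$ and its square.
Here $\TT^T$ consists of the edges of $\TT$ with labels at most
$\Lambda(T)$. So this average converges in probability to
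$\E\phi(\TT^T,o)$.

In particular, the proportion of vertices $j$ whose degree in $P^T$ is
less than $d_j$ tends to $F(T)$ in probability. Every later edge has its
ends among these vertices. Hence $\phi(P,v)=\phi(P^T,v)$ for all but at
most $(\Delta+1)^rF(T)n+o(n)$ vertices, a.a.s. Finally, as $T\to\infty$ we
have $F(T)=Q_d(\Lambda(T))\to0$ and $\E\phi(\TT^T,o)\to\E\phi(\TT,o)$.
\end{proof}

\section{The second eigenvalue}\label{s:spectral}

\subsection{Two technical lemmas}\label{ss:technical}

We first estimate $\kappa_d$ by using powers as test functions.

\begin{lemma}\label{numbers}
For all $d\ge2$ we have $\kappa_d>0$. Condition~\eqref{KS} holds for all
$d\ge31$, and $1/\kappa_d<\frac{19}{24}\sqrt d+1.53$ for $d\ge64$.
\end{lemma}

\begin{proof}
Let $a$ be a positive integer and put $M_k=\E\Gamma^k=(d+1)\cdots(d+k)$.
Then
\[
  \E t_1^a=\frac{M_a}{a+1},\qquad
  \E t_1^{2a}=\frac{M_{2a}}{2a+1},\qquad
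  \E (t_1^at_2^a)=\frac{M_{2a}}{(a+1)^2}.
\]
Taking $g(t)=t^a$ in~\eqref{kappadef} shows that $\kappa_d>0$ and
\begin{equation}\label{exact}
  \frac1{\kappa_d}\le1+\frac{a^2}{(2a+1)(1-\rho)},
  \qquad\text{where}\quad
  \rho=\frac{M_a^2}{M_{2a}}=\prod_{j=1}^a\frac{d+j}{d+a+j}.
\end{equation}
We must show that $1/\kappa_d<\sqrt{d-1}$ for $d\ge31$. For $d=31$ take
$a=6$. Then
\[
  \rho=\frac{1673844480}{4389446880}<0.38134,
\]
and~\eqref{exact} gives $1/\kappa_{31}<5.4763<\sqrt{30}=5.4772\ldots$.

For larger $d$ we simplify~\eqref{exact}. Put $w=d+a+\frac12$. The
inequality $\log\frac{x+h}{x-h}\ge 2h/x$ for $0<h<x$, followed by the
convexity of $1/x$, gives
\[
  -\log\rho\ge\sum_{j=1}^a\frac{a}{d+j+a/2}\ge\frac{a^2}{w}.
\]
Also $(1-e^{-s})^{-1}\le\frac1s+\frac12+\frac s{12}$ for $s>0$, because
$\coth x\le\frac1x+\frac x3$ for $x>0$. Therefore
\begin{equation}\label{simple}
  \frac1{\kappa_d}\le\frac32+\frac1{2a+1}
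     \biggl(d+\frac{a^2}{2}+\frac{a^4}{12w}\biggr).
\end{equation}

With $a=6$, the right side of~\eqref{simple} is a convex function of~$d$.
At $d=32$ it is less than $5.562<\sqrt{31}$, and at $d=64$ it is less than
$7.926<\sqrt{63}$. Since $\sqrt{d-1}$ is concave, this settles
$32\le d\le64$.

For $d\ge64$ let $a$ be the integer nearest to $\sqrt d$. Then $a^2\le w$
and $2a+1\ge2\sqrt d$. Also
$a^2/(2a+1)\le\frac a2-\frac15\le\frac12\sqrt d+\frac1{20}$.
So~\eqref{simple} gives
\[
  \frac1{\kappa_d}\le\frac32+\frac{\sqrt d}2
     +\frac7{12}\biggl(\frac{\sqrt d}{2}+\frac1{20}\biggr)
  <\frac{19}{24}\sqrt d+1.53<\sqrt d-\frac18<\sqrt{d-1}. \qedhere
\]
\end{proof}

The next lemma converts slow decay of correlations on $\TT$ into a large
Rayleigh quotient. The link between these two properties also underlies
the work of Backhausz, Szegedy and Vir\'ag~\cite{BSV}. For a graph $G$, let
$A_G$ be its adjacency matrix with the loops omitted.

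\begin{lemma}\label{vector}
Suppose that~\eqref{KS} holds and that $\lambda<\theta_d$. Then there is a
local function $\phi$ such that the variables $X_v=\phi(\TT,v)$ satisfy
\[
  \E X_o=0,\qquad \E X_o^2=1,\qquad
  \lambda':=\E\Bigl(X_o\sum_{v\sim o}X_v\Bigr)\in(\lambda,d\,].
\]
\end{lemma}

\begin{proof}
Choose $\kappa$ with $(d-1)^{-1/2}<\kappa<\kappa_d$ such that
$\theta=(d-1)\kappa+1/\kappa$ exceeds~$\lambda$. Bounded functions are
dense in $L^2$, so there is a bounded $g$ with $\langle g,1\rangle=0$,
$\langle g,g\rangle=1$ and $\langle g,Kg\rangle\ge\kappa$. Since $K$ is
positive semidefinite, Jensen's inequality for the spectral measure of $g$
gives $\langle g,K^ig\rangle\ge\kappa^i$ for all $i\ge0$.

Put $Y_v=\sum_{e\ni v}g(t_e)$, and let $|v|$ be the distance from $o$
to~$v$. If $e$ and $e'$ are the first and last edges of a path with $i+1$
edges, then $\E(g(t_e)g(t_{e'}))=\langle g,K^ig\rangle$. Thus $\E(Y_oY_v)$
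is a sum of nonnegative terms of this form, at least one of which has
$i=|v|$. Hence
\begin{equation}\label{decay}
   \E(Y_oY_v)\ge\kappa^{|v|}.
\end{equation}

The roots of $(d-1)z^2-\theta z+1$ are $\kappa$ and
$\kappa'=1/((d-1)\kappa)$, and $0<\kappa'<\kappa$. Define
$h(v)=\alpha\kappa^{|v|}+\alpha'(\kappa')^{|v|}$, choosing $\alpha,\alpha'$
so that $h(o)=1$ and $h(v)=\theta/d$ when $|v|=1$. Writing $A=A_\TT$, we
have $Ah=\theta h$ at every vertex. Moreover $h(v)\le C\kappa^{|v|}$, where
$C=|\alpha|+|\alpha'|$. The matrix $(A+dI)^k$ has nonnegative entries,
so~\eqref{decay} implies that
\begin{equation}\label{growth}
  \E\bigl(Y_o\,((A+dI)^kY)_o\bigr)
  \ge C^{-1}\bigl((A+dI)^kh\bigr)(o)=C^{-1}(\theta+d)^k
\end{equation}
for all $k\ge0$.

Consider the processes $q(A)Y$, where $q$ is a real polynomial, with the
inner product $(X,X')\mapsto\E(X_oX'_o)$. Identify processes which are
almost surely equal, and take the completion. The law of $\TT$ is invariant
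under automorphisms, including those which exchange two adjacent vertices.
It follows that $A$ acts on this Hilbert space as a self-adjoint operator
of norm at most~$d$. So $A+dI$ is positive semidefinite, and
by~\eqref{growth} its norm is at least $\theta+d$. Hence some $X=q(A)Y$ of
norm~1 has Rayleigh quotient in $(\lambda,d\,]$ with respect to~$A$. It has
mean zero because $Y$ does.

For a labelled graph $G$, let $\yvec$ be the vector whose entry at $v$ is
the sum of $g(t_e)$ over the non-loop edges at~$v$. Then
$\phi(G,v)=(q(A_G)\yvec)_v$ is the required local function.
\end{proof}

\subsection{Proof of the spectral theorem (Theorem~\ref{spectral})}

The function $z\mapsto(d-1)z+1/z$ equals $2\sqrt{d-1}$ at $z=(d-1)^{-1/2}$
and is strictly increasing beyond that point. So~\eqref{KS} implies
$\theta_d>2\sqrt{d-1}$. Lemma~\ref{numbers} shows that~\eqref{KS} holds for
$d\ge31$, and that
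\[
  \liminf_{d\to\infty}\frac{\theta_d}{\sqrt d}
  \ge\frac{24}{19}+\frac{19}{24}>2.05 .
\]

Now assume~\eqref{KS} and let $\lambda<\theta_d$. Take $\phi$ and
$\lambda'$ from Lemma~\ref{vector}. Define $\xvec$ by $x_v=\phi(P,v)$, and
let $\one$ be the all-ones vector. Each of the following quantities is the
average of a local function, so Lemma~\ref{local} gives, in probability,
\begin{equation}\label{limits}
\begin{gathered}
  \frac{\one\cdot\xvec}{n}\to0,\qquad
  \frac{\xvec\cdot\xvec}{n}\to1,\qquad
  \frac{\xvec\cdot A_P\xvec}{n}\to\lambda',\\[0.5ex]
  \frac{\one\cdot A_P\xvec}{n}\to0,\qquad
  \frac{\one\cdot A_P\one}{n}\to d .
\end{gathered}
\end{equation}
Hence the least Rayleigh quotient of $A_P$ on the plane spanned by $\one$
and $\xvec$ tends to $\min\{d,\lambda'\}=\lambda'>\lambda$. By the
Courant--Fischer theorem, the second eigenvalue of $A_P$ a.a.s.\
exceeds~$\lambda$. Restoring the loops adds a nonnegative diagonal matrix,
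which cannot decrease any eigenvalue.
\qed

\section{Counting the greedy graphs}\label{s:count}

In this section we prove Theorem~\ref{main}. A large second eigenvalue can
be caused by a small subgraph, so on its own it is not exponentially rare.
We use the additional fact that the vector $\xvec$ has bounded entries.

Let $d\ge31$ and fix $\lambda$ with $2\sqrt{d-1}<\lambda<\theta_d$. Take
$\phi$ and $\lambda'$ from Lemma~\ref{vector}, let $B=\sup|\phi|$, and put
$\gamma=(\lambda'-\lambda)/2$. For a multigraph $G$ on $\{1,\ldots,n\}$
define
\[
  \Psi(G)=\max_{\xvec\in[-B,B]^n}\Bigl(\xvec\cdot A_G\xvec
     -\lambda\,\xvec\cdot\xvec-\frac dn\,(\one\cdot\xvec)^2\Bigr).
\]
Adding or deleting one edge changes $\Psi$ by at most $2B^2$, and loops do
not affect it. Let $\F_n$ be the family of graphs with
$\Psi(G)\ge\gamma n$. By~\eqref{limits}, a.a.s.\ $P_D(\dvec)\in\F_n$. It
remains to count the elements of $\F_n\cap\G_D(\dvec)$.

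\subsection{Random pairings}

In the pairing model~\cite{Boll} for a vector $\dvec'$ of nonnegative
integers with even sum $S'$, vertex $j$ is given $d'_j$ points, and a
uniformly random perfect matching of all the points defines a multigraph.
There are $(S'-1)!!\le2(S'/e)^{S'/2}$ pairings, and each simple graph with
degrees $\dvec'$ arises from exactly $\prod_j d'_j!$ of them.

\begin{lemma}\label{pairing}
There is a constant $c_1>0$ with the following property. If
$\sum_j|d'_j-d|=o(n)$, then for large $n$ the multigraph $G'$ from the
pairing model for $\dvec'$ satisfies
$\Prob(\Psi(G')\ge\gamma n)\le e^{-c_1n}$.
\end{lemma}

\begin{proof}
First let $G^*$ come from the $d$-regular pairing model on the first
$n^*=2\lfloor n/2\rfloor$ vertices, any remaining vertex being isolated.
Switching two pairs changes $\Psi$ by at most $8B^2$. The martingale
inequality for pairings~\cite[Theorem~2.19]{Wmodels} therefore gives
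\begin{equation}\label{azuma}
  \Prob\bigl(|\Psi(G^*)-\E\Psi(G^*)|\ge t\bigr)
  \le2\exp\bigl(-\Omega(t^2/n)\bigr)\qquad(t>0).
\end{equation}
By Theorems~\ref{counts} and~\ref{friedman}, with probability bounded away
from zero the regular part of $G^*$ is simple and has second eigenvalue at
most~$\lambda$. In that event
\[
  \xvec\cdot A_{G^*}\xvec\le\lambda\,\xvec\cdot\xvec
     +\frac d{n^*}\Bigl(\,\sum_{j\le n^*}x_j\Bigr)^{2}
\]
for all $\xvec$, and so $0\le\Psi(G^*)=O(1)$. Now~\eqref{azuma} forces
$\E\Psi(G^*)=O(\sqrt n\,)$. A second application of~\eqref{azuma} gives
$\Prob(\Psi(G^*)\ge\gamma n/2)\le e^{-c_1n}$ for some $c_1>0$.

The point sets for $G^*$ and $G'$ can be chosen to share all but $o(n)$
points. Take a uniform pairing of their union, with one extra point if
parity requires it. For each of the two point sets, keep the pairs inside
that set and match its remaining points uniformly. The result is invariant
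under permutations of the set, so it is a uniform pairing. Under this
coupling $G^*$ and $G'$ always differ in $o(n)$ edges. Thus
$\Psi(G')\le\Psi(G^*)+o(n)$, and the lemma follows.
\end{proof}

\subsection{Proof of the main theorem (Theorem~\ref{main})}

If $D=0$, then Lemma~\ref{pairing} and Theorem~\ref{counts} give
\[
  |\F_n\cap\G_0(\dvec)|\le2e^{-c_1n}H(\dvec)=O(e^{-c_1n})\,G_0(\dvec).
\]

For $D\in\{1,2\}$ we follow~\cite{GM} in summing over the possible
diagonals. Let $\zvec\in\{0,1\}^n$ indicate a set of $\ell$ loops. We may
assume that $\dvec-D\zvec$ has nonnegative entries and even sum. Let
$p(\zvec)$ be the probability that $\Psi\ge\gamma n$ in the pairing model
for $\dvec-D\zvec$. The number of graphs in $\F_n\cap\G_D(\dvec)$ with
this set of loops is at most
\[
  \frac{2\,(S/e)^{(S-D\ell)/2}}{\prod_j(d_j-Dz_j)!}\,p(\zvec)
  \le2H(\dvec)\Bigl(\frac{e\Delta^2}{S}\Bigr)^{D\ell/2}p(\zvec)
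  \le2H(\dvec)\Bigl(\frac{e\Delta^2}{n}\Bigr)^{\ell/2}p(\zvec)
\]
for large~$n$. There are at most $n^\ell/\ell!$ choices for $\zvec$. By
Lemma~\ref{pairing}, $p(\zvec)\le e^{-c_1n}$ uniformly for
$\ell\le n/\log n$. Writing $u=\Delta\sqrt{en}$, we obtain
\[
  \frac{|\F_n\cap\G_D(\dvec)|}{2H(\dvec)}
  \le e^{-c_1n}\sum_{\ell\ge0}\frac{u^\ell}{\ell!}
     +\sum_{\ell>n/\log n}\Bigl(\frac{eu}{\ell}\Bigr)^{\ell}
  \le e^{-c_1n+u}+e^{-(1/2-o(1))n}.
\]
Since $G_D(\dvec)=\Omega(H(\dvec))$ by Theorem~\ref{counts}, the theorem
holds with any positive $c<\min\{c_1,\frac12\}$.
\qed

\section{Proof of Theorem~\ref{trace}}\label{s:trace}

Part (i). We saw in Lemma~\ref{numbers} that $\kappa_d>0$. Fix $T$, and let
$Z$ be the number of triangles in $P^T$. Each of these is a triangle in the
graph $W$ from the proof of Lemma~\ref{local}.

Condition on a given triangle being present in $W$, with labels
$s_1,s_2,s_3$. When its three edges are removed, the neighbourhoods of its
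vertices converge to three independent copies of $\WW$, restricted to
clocks at most~$T$. By~\eqref{paths}, we may use these copies to compute
the limiting probability that the triangle is accepted. All three edges
are accepted if and only if each vertex has at most $d-2$ willing children
before the later of its two triangle edges. This has probability
$\prod_{i=1}^3Q_{d-1}(s_i\vee s_{i+1})$, where $s_4=s_1$.

The substitution $s=\Lambda(t)$ gives $dt=ds/Q_d(s)$. Hence $\E Z$
tends to
\[
  \mu(T)=\frac16\int_{[0,\Lambda(T)]^3}\,\prod_{i=1}^3
     \frac{Q_{d-1}(s_i\vee s_{i+1})}{Q_d(s_i)}\,ds_1\,ds_2\,ds_3 .
\]
The same argument applies to $k$ vertex-disjoint triangles, whose
neighbourhoods are asymptotically independent. The expected number of
$k$-tuples of distinct triangles in $W$ which are not vertex-disjoint is
$O(1/n)$, for fixed $k$ and~$T$. So the $k$th factorial moment of $Z$ tends
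to $\mu(T)^k$, and $Z$ is asymptotically Poisson. In particular,
$P_0(n,d)$ is triangle-free with probability at most $e^{-\mu(T)}+o(1)$.
By~\eqref{marginals} and Lemma~\ref{operator},
\[
  \lim_{T\to\infty}\mu(T)=\frac{(d-1)^3}{6}\,\tr K^3
  \ge\frac{(d-1)^3}{6}\,(1+\kappa_d^3),
\]
which proves~(i).

\medskip
Part (ii). Consider a step at which the degrees sum to $dn-\delta$. The
number $U$ of vertices of degree less than $d$ is at least $\delta/d$.
There are at most $U$ admissible loops, and at least $\binom U2-dU/2$ other
admissible edges. So this step adds a loop with probability
$O(1/U)=O(1/\delta)$. Each value of $\delta$ occurs at most once, and
summing over $1\le\delta\le dn$ gives $O(\log n)$.

\medskip
Part (iii). A loop of $W$ with label $s$ is accepted if and only if its
vertex has degree at most $d-2$ at that time. This has limiting
probability $Q_{d-1}(s)$. The argument for part~(i) now shows that the
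number of loops in $P^T$ is asymptotically Poisson with mean
\[
   \int_0^{\Lambda(T)}\frac{Q_{d-1}(s)}{Q_d(s)}\,ds .
\]
By~\eqref{Qratio} this mean tends to infinity with~$T$, which proves~(iii).
\qed

\section{A conjecture for the second eigenvalue}\label{s:conjecture}

We have not decided Conjecture~\ref{wormald} for $2\le d\le30$. The value
31 comes from the test functions in Lemma~\ref{numbers}, and we do not claim
that it is best possible. The conclusion of Theorem~\ref{main} holds, with
the same proof, for any $d\ge3$ which satisfies~\eqref{KS}.

The following heuristic suggests that~\eqref{KS} marks a real transition.
The calculation in Section~\ref{s:trace} predicts that the number of
$k$-cycles in $P_0(n,d)$ is asymptotically Poisson with mean
\[
   \frac{(d-1)^k}{2k}\,\tr K^k ,
\]
whereas the mean in the uniform model is $(d-1)^k/(2k)$. For $d=2$ and
$k=3$ the prediction equals
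\[
   \frac12\int_0^\infty\frac{\log^2(1+x)}{xe^{x}}\,dx ,
\]
in agreement with~\cite{RW97}. For large $k$, the difference between the
two means is of order $(\kappa_d\sqrt{d-1}\,)^k/\sqrt k$ standard
deviations of the uniform count. This is unbounded exactly
when~\eqref{KS} holds. We therefore expect the bound in
Theorem~\ref{spectral} to be sharp.

\begin{conj}
Let $d\ge3$. As $n\to\infty$ with $dn$ even, $\lambda_2(P_0(n,d))$ converges
in probability to $\theta_d$ if $(d-1)\kappa_d^2>1$, and to $2\sqrt{d-1}$
otherwise.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AS}
D.~Aldous and J.\,M.~Steele, The objective method: probabilistic
combinatorial optimization and local weak convergence, in
\emph{Probability on Discrete Structures}, Springer, 2004, 1--72.

\bibitem{BSV}
\'A.~Backhausz, B.~Szegedy and B.~Vir\'ag, Ramanujan graphings and
correlation decay in local algorithms,
\emph{Random Structures Algorithms} \textbf{47} (2015), 424--435.

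\bibitem{BKS}
M.~Bayati, J.\,H.~Kim and A.~Saberi, A sequential algorithm for generating
random graphs, \emph{Algorithmica} \textbf{58} (2010), 860--910.

\bibitem{BC}
E.\,A.~Bender and E.\,R.~Canfield, The asymptotic number of labeled graphs
with given degree sequences,
\emph{J. Combin. Theory Ser.~A} \textbf{24} (1978), 296--307.

\bibitem{Boll}
B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number
of labelled regular graphs,
\emph{European J. Combin.} \textbf{1} (1980), 311--316.

\bibitem{BLM}
C.~Bordenave, M.~Lelarge and L.~Massouli\'e, Nonbacktracking spectrum of
random graphs: community detection and nonregular Ramanujan graphs,
\emph{Ann. Probab.} \textbf{46} (2018), 1--71.

\bibitem{Friedman}
J.~Friedman, A proof of Alon's second eigenvalue conjecture and related
problems, \emph{Mem. Amer. Math. Soc.} \textbf{195} (2008), no.~910.

\bibitem{GM}
C.~Greenhill and B.\,D.~McKay, Counting loopy graphs with given degrees,
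\emph{Linear Algebra Appl.} \textbf{436} (2012), 901--926; arXiv:1103.0080.

\bibitem{IM}
M.~Isaev and B.\,D.~McKay, Asymptotic enumeration of graph factors by
cumulant expansion, arXiv:2508.18731.

\bibitem{KS}
H.~Kesten and B.\,P.~Stigum, Additional limit theorems for indecomposable
multidimensional Galton--Watson processes,
\emph{Ann. Math. Statist.} \textbf{37} (1966), 1463--1481.

\bibitem{KMMS}
M.~Krivelevich, T.~M\'esz\'aros, P.~Michaeli and C.~Shikhelman, Greedy
maximal independent sets via local limits,
\emph{Random Structures Algorithms} \textbf{64} (2024), 986--1015.

\bibitem{KVV}
I.~Kryven, R.~Versendaal and M.~de~Vries, Unified framework for
asymptotically uniform iterative construction of generalised random graphs
with local constraints, arXiv:2608.07239.

\bibitem{LW}
A.~Liebenau and N.~Wormald, Asymptotic enumeration of graphs by degree
sequence, and the degree sequence of a random graph,
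\emph{J. Eur. Math. Soc.} \textbf{26} (2024), 1--40.

\bibitem{MW}
B.\,D.~McKay and N.\,C.~Wormald, Asymptotic enumeration by degree sequence
of graphs with degrees $o(n^{1/2})$,
\emph{Combinatorica} \textbf{11} (1991), 369--382.

\bibitem{MSW}
M.~Molloy, E.~Surya and L.~Warnke, The degree-restricted random process is
far from uniform, arXiv:2211.00835.

\bibitem{MNS}
E.~Mossel, J.~Neeman and A.~Sly, Reconstruction and estimation in the
planted partition model,
\emph{Probab. Theory Related Fields} \textbf{162} (2015), 431--461.

\bibitem{RW92}
A.~Ruci\'nski and N.\,C.~Wormald, Random graph processes with degree
restrictions, \emph{Combin. Probab. Comput.} \textbf{1} (1992), 169--180.

\bibitem{RW97}
A.~Ruci\'nski and N.\,C.~Wormald, Random graph processes with maximum
degree~2, \emph{Ann. Appl. Probab.} \textbf{7} (1997), 183--199.

\bibitem{RW02}
A.~Ruci\'nski and N.\,C.~Wormald, Connectedness of graphs generated by a
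random $d$-process, \emph{J. Aust. Math. Soc.} \textbf{72} (2002), 67--85.

\bibitem{SW}
A.~Steger and N.\,C.~Wormald, Generating random regular graphs quickly,
\emph{Combin. Probab. Comput.} \textbf{8} (1999), 377--396.

\bibitem{TWZ}
A.~Telcs, N.~Wormald and S.~Zhou, Hamiltonicity of random graphs produced by
2-processes, \emph{Random Structures Algorithms} \textbf{31} (2007),
450--481.

\bibitem{Wmodels}
N.\,C.~Wormald, Models of random regular graphs, in \emph{Surveys in
Combinatorics, 1999}, London Math. Soc. Lecture Note Ser. 267, Cambridge
University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
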